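\documentclass{amsart}

\usepackage{amssymb}
\usepackage[left=25mm,right=25mm,top=25mm,bottom=25mm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\Res}{\operatorname{Res}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\h}{\hbar}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\infi}{\boldsymbol{\infty}}
\newcommand{\dbl}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{Matrix integrals for the full and equivariant $\Theta$-Gromov-Witten theory of $\bp^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

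\begin{abstract}
Norbury coupled Gromov-Witten theory to the classes $\Theta_{g,n}\in H^{2(2g-2+n)}(\Mbar_{g,n})$ and identified the stationary sector for target $\bp^1$ with the Legendre ensemble. We remove the restriction to the stationary sector. The full descendant partition function is a Hermitian matrix integral, whose weight is that of the associated Legendre polynomials with an association parameter depending on the eigenvalue. The $\bc^*$-equivariant partition function is a two-matrix integral with an explicit kernel, and it is a tau function of the 2-Toda hierarchy. In both cases each correlator has a Borel summable genus expansion, and the identities are exact for all large matrix sizes.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For a smooth projective variety $X$ and $2g-2+n>0$, let $p:\Mbar_{g,n}(X,d)\to\Mbar_{g,n}$ send a stable map to its stabilised domain. Norbury \cite{NorNew} constructed classes $\Theta_{g,n}\in H^{2(2g-2+n)}(\Mbar_{g,n})$, whose descendant integrals form the Br\'ezin-Gross-Witten tau function \cite{CGG}. In \cite{NorGW} he used them to define the \emph{$\Theta$-Gromov-Witten invariants}
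$$\Big\langle\Theta\cdot\prod_{i=1}^n\tau_{k_i}(\alpha_i)\Big\rangle^g_d=\int_{[\Mbar_{g,n}(X,d)]^{\rm vir}}p^*\Theta_{g,n}\prod_{i=1}^n\psi_i^{k_i}ev_i^*(\alpha_i).$$
In the unstable range, the 0-point invariants of genus 0 and 1 are set to zero. For insertions $a,b$ one puts $\langle\Theta\cdot ab\rangle^0_d=\langle ab\rangle^0_d$ and $\langle\Theta\cdot a\rangle^0_d=-\langle\tau_0(1)a\rangle^0_d$, where the right hand sides are usual Gromov-Witten invariants.

Our target is $\bp^1$ with its $\bc^*$ action. Let $w$ be the weight of the tangent line at $0$ and let $\zero,\infi$ be the classes of the fixed points, so that $\zero-\infi=w\cdot1$. Put $\omega=\frac12(\zero+\infi)$. The equivariant invariants are polynomials in $w$, homogeneous of degree $\sum(k_i+\deg_\bc\alpha_i)-2d$, and $w=0$ gives the invariants of \cite{NorGW}. When $d$ is omitted we sum over it. For $\sigma=\sum_k\big(s_k\tau_k(\omega)+t_k\tau_k(1)\big)$ define
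\begin{equation}\label{free}
F(\nu;\sigma)=-\frac14\log\nu+\sum_{g,n}\frac{(-1)^n}{n!}\,\nu^{2-2g-n}\langle\Theta\cdot\sigma^n\rangle^g,\qquad Z(\nu;\sigma)=\exp F(\nu;\sigma).
\end{equation}
At $w=0$ this is the partition function $Z^\Theta_{\bp^1}(\h,\{-\h s_k\},\{-\h t_k\})$ of \cite{NorGW} with $\h=1/\nu$. Write
$$s(x)=\sum_{k\ge0}s_k\frac{x^{k+1}}{(k+1)!},\qquad t(x)=\sum_{k\geq0}t_k\frac{x^k}{k!}.$$
The main theorem of \cite{NorGW} concerns the case where $w$ and all $t_k$ vanish. It says that $Z(N;\sigma)$ is then, up to normalisation, the large $N$ expansion of the Legendre ensemble\footnote{The sign in \eqref{free} and the factorials in $s(x)$ are not displayed in \cite[Theorem 1]{NorGW}. They are the ones that match the 1-point series in Section 4.3 of that paper. We refer throughout to the arXiv version.}
\begin{equation}\label{legendre}
\frac1{N!}\int_{[-2,2]^N}\prod_{i<j}(x_i-x_j)^2\prod_{i=1}^Ne^{s(x_i)}\frac{dx_i}{2\pi}.
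\end{equation}
We remove both restrictions.

Our identities hold in a stronger sense than asymptotically. We show that each Taylor coefficient of $F+\frac14\log\nu$ in the couplings is a Borel summable series in $1/\nu$, and we define $Z(N;\sigma)$ by taking Borel sums at $\nu=N$. For two sequences of power series in the couplings, $A_N\doteq B_N$ means that the coefficients of any given monomial are \emph{equal} for all sufficiently large integers $N$. Agreement with the genus expansion to all orders in $1/N$ follows by Watson's lemma.

To state the first theorem, introduce the normalised Legendre function of the second kind
$$D_c(x)=x^{-c}R_c(x),\qquad R_c(x)={}_2F_1\Big(\frac c2,\frac{c+1}2;c+\frac12;\frac4{x^2}\Big),$$
continued analytically to $\bc\setminus(-\infty,2]$. For $-2<x<2$ put $|D_c(x)|^2=D_c(x+i0)D_c(x-i0)$. Since $R_0=1$, the function $E(x)=\log R_{t(x)}(x)$ is a power series in the $t_k$ whose coefficients are Laurent series at $x=\infty$. Write $E=E_++E_-$, where $E_+$ is the polynomial part. With $H_k=1+\frac12+\dots+\frac1k$ and $H_0=0$, set
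$$U(x)=s(x)-2\sum_{k\geq 0}t_kH_k\frac{x^k}{k!}.$$
Throughout, $\Res$ denotes the coefficient of $x^{-1}$ in a Laurent series at infinity.

\begin{theorem}\label{th:one}
Let $w=0$. There is a power series $\gamma(t)$, independent of $N$ and of the $s_k$, such that
\begin{equation}\label{onematrix}
Z(N;\sigma)\doteq\gamma(t)\,e^{\Res s'(x)E_-(x)}\;\frac1{N!}\int_{[-2,2]^N}\prod_{i<j}(x_i-x_j)^2\prod_{i=1}^N\frac{e^{U(x_i)+2E_+(x_i)}}{|D_{t(x_i)}(x_i)|^2}\frac{dx_i}{2\pi}.
\end{equation}
The integral is expanded in the $s_k$ and $t_k$, and each coefficient converges absolutely.
\end{theorem}

When all $t_k$ vanish this is \eqref{legendre}. We do not give a closed formula for $\gamma(t)$. None is needed to extract the invariants: the prefactors in \eqref{onematrix} are independent of $N$, whereas every invariant with $2g-2+n>0$ carries a negative power of $\nu$ in \eqref{free}. For constant $t(x)$ the factor $|D_t|^{-2}$ is the weight of the associated Legendre polynomials of Barrucand and Dickinson \cite{BDi}. To first order in $t$, the insertion $\tau_k(1)$ corresponds to $x^k(\log(4-x^2)-2H_k)/k!$ plus a polynomial of lower degree. This is close to the logarithmic potential proposed by Eguchi and Yang \cite{EYa} for the usual invariants of $\bp^1$.

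The equivariant invariants were proposed in \cite[Section 4]{NorGW} but not calculated there. Write $\sigma=\sum_k\big(u_k\tau_k(\zero)+\bar u_k\tau_k(\infi)\big)$, so $u_k=\frac12s_k+t_k/w$ and $\bar u_k=\frac12s_k-t_k/w$. Following Getzler \cite{Get}, define polynomials $f_k$ and new couplings $T_n,\bar T_n$ by
\begin{gather}
\sum_{k\geq0}f_k(\lambda;w)y^{k+1}=\sum_{n\geq1}\frac{(\lambda y)^n}{(1+wy)(2+wy)\cdots(n+wy)},\label{fk}\\
\xi(\lambda)=\sum_{k\ge0}u_kf_k(\lambda;w)=\sum_{n\geq1}T_n\lambda^n,\qquad\bar\xi(\mu)=\sum_{k\ge0}\bar u_kf_k(\mu;-w)=\sum_{n\geq1}\bar T_n\mu^n.\nonumber
\end{gather}
Let $X_w(z)=z+z^{-1}-w\log z$, and let $z(\lambda)=\lambda+O(\lambda^{-1})$ solve $X_w(z)=\lambda-w\log\lambda$. Define
\begin{gather}
Q_\nu(\lambda;w)=\int_{z(\lambda)}^\infty\frac{\zeta^{-\nu-3/2}\,d\zeta}{\sqrt{X_w(\zeta)-X_w(z(\lambda))}},\label{Qdef}\\
G(\lambda,\mu)=\frac1{2\pi}\sqrt{\Big(1-\frac w\lambda\Big)\Big(1+\frac w\mu\Big)}\;\sum_{n\geq0}(2n+1)\,Q_n(\lambda;w)\,Q_n(\mu;-w).\nonumber
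\end{gather}
The integral is along the ray from $z(\lambda)$, and $G$ is holomorphic for large $|\lambda|$ and $|\mu|$.

\begin{theorem}\label{th:two}
For arbitrary $w$,
\begin{equation}\label{twomatrix}
Z(N;\sigma)\doteq\frac{\gamma_0}{N!}\oint\!\cdots\!\oint\prod_{i<j}(\lambda_i-\lambda_j)(\mu_i-\mu_j)\prod_{i=1}^Ne^{\xi(\lambda_i)+\bar\xi(\mu_i)}\,G(\lambda_i,\mu_i)\frac{d\lambda_i\,d\mu_i}{(2\pi\sqrt{-1})^2},
\end{equation}
where the contours are large circles and $\gamma_0=2^{-1/12}e^{-3\zeta'(-1)}$.
\end{theorem}

At $w=0$ the kernel is $\frac1{2\pi}\int_{-2}^2\frac{dx}{(\lambda-x)(\mu-x)}$, and taking residues gives \eqref{legendre} again. For $w\neq0$ the integral \eqref{twomatrix} contains every $\Theta$-Gromov-Witten invariant of $\bp^1$, and its potential is linear in the couplings.

In \cite{NorGW} a Toda equation is deduced from \eqref{legendre} when $t_k=0$ for $k>0$, and the question is raised whether it extends to the full partition function. Here the logic runs the other way: we first prove the whole hierarchy, and then use it to find the integrals.

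\begin{theorem}\label{th:toda}
The functions $Z(\nu+n;\sigma)$, $n\in\bz$, form a tau function of the 2-Toda hierarchy in the times $T,\bar T$. In particular, with all $s_k$ and $t_k$ present,
$$\Big(\frac{\partial^2}{\partial s_0^2}-\frac{w^2}4\frac{\partial^2}{\partial t_0^2}\Big)\log Z(\nu;\sigma)=\frac{Z(\nu+1;\sigma)Z(\nu-1;\sigma)}{Z(\nu;\sigma)^2}.$$
\end{theorem}

A shift of $\nu$ is the same as a shift of $t_0$. Note that the rescaling of $s_0$ by $1-t_0$ in \cite[Theorem 2]{NorGW} does not occur. Theorem~\ref{th:toda} comes from the corresponding result of Okounkov and Pandharipande \cite{OPa} for the usual invariants, through a statement valid for every target. A \emph{differential relation} is, roughly, a partial differential equation with constant coefficients; see Definition~\ref{def:rel}.

\begin{theorem}\label{th:transfer}
Let $X$ be a smooth projective variety, possibly with a torus action. Every differential relation satisfied by the Gromov-Witten potentials of $X$ is satisfied by its $\Theta$-Gromov-Witten potentials.
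\end{theorem}

No semisimplicity is assumed. For example, the usual potential of $\bp^1$ solves the extended Toda hierarchy \cite{CDZ,DZh}, so the $\Theta$-potential does too.

The idea behind Theorem~\ref{th:transfer} is due to Kazarian and Norbury \cite{KNo}, who obtained the Br\'ezin-Gross-Witten tau function as a limit of translations of the Kontsevich-Witten tau function. The identity of classes that we need was proven by Chidambaram, Garcia-Failde and Giacchetto \cite{CGG}. In degree zero, Theorem~\ref{th:toda} is related to Alexandrov's KP integrability of $\Theta$-Hodge integrals \cite{AleKP}. Matrix models of Kontsevich type for the usual stationary invariants of $\bp^1$ appear in \cite{AleMat,BRu}. For non-stationary $\Theta$-invariants, the earlier description is by topological recursion \cite[Theorem 4]{NorGW}.

Section~\ref{sec:theta} recalls the facts about $\Theta_{g,n}$ that we use, and Section~\ref{sec:cohft} proves Theorem~\ref{th:transfer}. In Section~\ref{sec:P1} we prove Theorem~\ref{th:toda}, calculate the equivariant wave function and take the limit $w\to0$. Theorems~\ref{th:one} and \ref{th:two} are proven in Section~\ref{sec:matrix}. Section~\ref{sec:calc} contains some explicit calculations.

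\section{Cohomology classes over $\Mbar_{g,n}$ and kappa classes}\label{sec:theta}

Let $\pi:\Mbar_{g,n+1}\to\Mbar_{g,n}$ forget the last point. From \cite{NorNew} we have
\begin{equation}\label{thetaprop}
\Theta_{g,n+1}=\psi_{n+1}\pi^*\Theta_{g,n},\qquad\Theta_{0,n}=0,\qquad\int_{\Mbar_{1,1}}\Theta_{1,1}=\frac18 .
\end{equation}
Define numbers $c_i$, a series $Y(z)\in z^2\bc[[z]]$ and classes $K_j\in H^{2j}(\Mbar_{g,n})$ by
$$\exp\Big(-\sum_{i>0}c_iz^i\Big)=\sum_{k\geq0}(-1)^k(2k+1)!!\,z^k=1-\frac{Y(z)}z,\qquad\sum_jK_j=\exp\sum_{i>0}c_i\kappa_i .$$

\begin{theorem}[\cite{CGG}, conjectured in \cite{KNo}]\label{th:CGG}
For $n\geq1$ and $2g-2+n>0$, we have $K_{2g-2+n}=\Theta_{g,n}$, and $K_j=0$ for $j>2g-2+n$.
\end{theorem}

Let $\pi_m:\Mbar_{g,n+m}\to\Mbar_{g,n}$ forget the last $m$ points. The standard expression of kappa classes as push-forwards \cite{KMZ} gives
\begin{equation}\label{push}
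\sum_{m\geq0}\frac1{m!}\,\pi_{m*}\Big(\prod_{i=1}^n\psi_i^{k_i}\prod_{j=1}^m\epsilon Y(\psi_{n+j}/\epsilon)\Big)=\prod_{i=1}^n\psi_i^{k_i}\cdot\sum_j\epsilon^{-j}K_j .
\end{equation}
Finally, we use the 0-point invariants of $\bp^1$ calculated in \cite[Section 4.4]{NorGW}:
\begin{equation}\label{zeropoint}
\langle\Theta\rangle^g=2(-1)^{g-1}\int_{\Mbar_g}\lambda_{g-1}\Theta_g=\frac{(1-2^{-2g})B_{2g}}{g(g-1)},\qquad g\geq2,
\end{equation}
where $B_{2g}$ is a Bernoulli number. By homogeneity these are independent of $w$.

\section{Cohomological field theories and differential relations}\label{sec:cohft}

Let $\mathbb A$ be the Novikov ring of $X$, with coefficients in the equivariant cohomology of a point. Fix a basis $\{e_\alpha\}$ of the even cohomology with $e_0=1$, and let $t^\alpha_k$ be the coupling of $\tau_k(e_\alpha)$. Let $F_g$ and $F^\Theta_g$ be the genus $g$ descendant potentials without and with $\Theta$. For insertions $a_1,\dots,a_n$, write $\dbl{a_1\cdots a_n}_g$ for the corresponding $n$th derivative of $F_g$.

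\begin{definition}\label{def:rel}
A \emph{differential relation} is a polynomial in the symbols $\dbl{a_1\cdots a_n}_g$ with $n\geq1$ and $2g-2+n>0$, whose coefficients are formal power series over $\mathbb A$ in finitely many of the differences $\dbl{ab}_0-\langle ab\rangle^0$. It is satisfied by $\{F_g\}$, respectively $\{F_g^\Theta\}$, if it vanishes when evaluated on their derivatives.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{th:transfer}]
Let $\Omega_{g,n}$ be the cohomological field theory of $X$, which has flat unit $1$. The ancestor potentials are
$$\bar F_g=\sum_{n:\,2g-2+n>0}\frac1{n!}\int_{\Mbar_{g,n}}\Omega_{g,n}\big(\bar t(\psi_1),\dots,\bar t(\psi_n)\big),\qquad\bar t(z)=\sum\bar t^\alpha_ke_\alpha z^k,$$
and $\bar F^\Theta_g$ is defined with an extra factor $\Theta_{g,n}$. By \cite{KMa}, an invertible triangular linear change of variables turns the stable part of $F_g$ into $\bar F_g$. Under it each $\partial/\partial t^\alpha_k$ is a finite combination of the $\partial/\partial\bar t^\beta_l$. The same change turns the stable part of $F^\Theta_g$ into $\bar F^\Theta_g$ \cite[Section 3.1]{NorGW}. Both statements come from the comparison of $\psi_i$ with $p^*\psi_i$, which also holds equivariantly.

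So let $\mathcal P$ be a polynomial in the derivatives $\partial^n\bar F_g$ with $n\ge1$ and $2g-2+n>0$, whose coefficients are power series in finitely many second derivatives of $\bar F_0$. We assume $\mathcal P(\partial^n\bar F_g)=0$ and must prove $\mathcal P(\partial^n\bar F^\Theta_g)=0$. By the dilaton equation, $\partial^n\bar F_g$ is an eigenfunction of the vector field $\partial/\partial\bar t^0_1-\sum\bar t^\alpha_k\,\partial/\partial\bar t^\alpha_k$ with eigenvalue $2g-2+n$. Hence we may assume that $\mathcal P$ is homogeneous for these weights.

Non-zero terms of $\bar F_g$ satisfy $\sum(k_i-1)\leq3g-3$. Thus all its derivatives are power series in the $\bar t^\alpha_0,\bar t^\alpha_1$ with coefficients polynomial in the other variables. Also, second derivatives of $\bar F_0$ lie in the ideal generated by the $\bar t_0^\alpha$. We may therefore make the substitution
$$\bar t(z)\longmapsto\epsilon\,\bar t(z)+\epsilon Y(z/\epsilon)\cdot1$$
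in $\mathcal P=0$, and by homogeneity we may then multiply each $\partial^n\bar F_g$ by $\epsilon^{2g-2+n}$. By the flat unit axiom and \eqref{push}, the derivative along ancestor insertions $a_1,\dots,a_n$ is replaced by
$$\sum_m\frac1{m!}\int_{\Mbar_{g,n+m}}\Big(\sum_j\epsilon^{2g-2+n+m-j}K_j\Big)\,\Omega_{g,n+m}\big(a_1,\dots,a_n,\bar t(\psi_{n+1}),\dots,\bar t(\psi_{n+m})\big).$$
The sum is over stable $(g,n+m)$, since the contribution of $(g,n+m)=(0,2)$ vanishes by dimension. By Theorem~\ref{th:CGG}, the inner sum is a polynomial in $\epsilon$ with constant term $\Theta_{g,n+m}$. Setting $\epsilon=0$ gives $\mathcal P(\partial^n\bar F_g^\Theta)=0$.
\end{proof}

\section{Gromov-Witten invariants of $\bp^1$}\label{sec:P1}

We now take $X=\bp^1$ and set the Novikov variable to $1$, which is possible since each correlator is polynomial in it. Applied to ancestors, \eqref{thetaprop} gives the dilaton equation $\langle\Theta\cdot\tau_0(1)a_1\cdots a_n\rangle^g=(2g-2+n)\langle\Theta\cdot a_1\cdots a_n\rangle^g$ of \cite{NorGW} in the stable range. Together with the unstable conventions and $\langle\Theta\cdot\tau_0(1)\rangle^1=\frac14$, this says that $\partial_{t_0}F=\partial_\nu F$. Since $\partial_{T_1}$ and $\partial_{\bar T_1}$ insert $\tau_0(\zero)$ and $\tau_0(\infi)$,
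\begin{equation}\label{dilaton}
Z(\nu;\sigma+n\tau_0(1))=Z(\nu+n;\sigma),\qquad(\partial_{T_1}-\partial_{\bar T_1})Z=w\,\partial_\nu Z.
\end{equation}
We write $Z(\nu;T,\bar T)$ or $Z(\nu;s,t)$ according to the coordinates in use, and omit the couplings when they are not shifted. Each $\partial_{T_n}$ is a finite $\bc[w]$-linear combination of the $\partial_{u_k}$ and conversely, and likewise with bars. All coefficients are polynomial in $w$, so identities may be checked after inverting $w$.

\subsection{Toda equation}

Let $[\lambda^{-1}]=(\lambda^{-1},\lambda^{-2}/2,\lambda^{-3}/3,\dots)$. A sequence $\mathcal T_n(T,\bar T)$ is a \emph{2-Toda tau function} \cite{UTa} if, for all $n,m\in\bz$ and a second set of times marked by primes,
\begin{multline}\label{hirota}
\Res\lambda^{n-m-1}e^{\sum(T_k-T_k')\lambda^k}\,\mathcal T_n(T-[\lambda^{-1}],\bar T)\,\mathcal T_{m+1}(T'+[\lambda^{-1}],\bar T')\\
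=\Res\mu^{m-n-1}e^{\sum(\bar T'_k-\bar T_k)\mu^k}\,\mathcal T_{n+1}(T,\bar T+[\mu^{-1}])\,\mathcal T_m(T',\bar T'-[\mu^{-1}]).
\end{multline}

\begin{theorem}[\cite{OPa}; see also \cite{MilEq}]\label{th:OP}
Let $Z_{\bp^1}=\exp\sum\h^{2g-2}F_g$ be the usual equivariant partition function of $\bp^1$. Then $\mathcal T_n=Z_{\bp^1}\big(\h\sigma+n\h\tau_0(1)\big)$ satisfies \eqref{hirota}.
\end{theorem}

The times in \cite{OPa} are $\h^kT_k$ and $\h^k\bar T_k$. Rescaling them absorbs the factor $\h^{-n^2}$ that appears there.

\begin{proof}[Proof of Theorem~\ref{th:toda}]
In Theorem~\ref{th:OP}, the two products in \eqref{hirota} have the form $Z_{\bp^1}(\mathbf t+\h y)Z_{\bp^1}(\mathbf t-\h y)$ with the same midpoint $\mathbf t=\frac\h2\big(\sigma+\sigma'+(n+m+1)\tau_0(1)\big)$. The vector $y$ depends only on $n-m$, on $\sigma-\sigma'$ and on $\lambda$ or $\mu$. After division by $Z_{\bp^1}(\mathbf t)^2$, such a product becomes
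$$\exp\Big(2\sum_{g\geq0}\sum_{j\geq1}\frac{\h^{2g-2+2j}}{(2j)!}\dbl{y^{2j}}_g(\mathbf t)\Big).$$
Fix $n-m$, regard $\mathbf t$ as an independent variable, and take the coefficient in \eqref{hirota} of a monomial in $\h$, $T-T'$ and $\bar T-\bar T'$. Only finitely many powers of $\lambda$ and $\mu$ contribute. The result is polynomial in the double brackets, apart from exponentials of multiples of $\dbl{\tau_0(1)^2}_0$. Since $\langle\tau_0(1)^2\rangle^0=0$, it is a differential relation.

By Theorem~\ref{th:transfer}, \eqref{hirota} therefore remains true with $F_g^\Theta$ in place of $F_g$. Put $\h=-1/\nu$ and use \eqref{dilaton}. The displayed equation of the theorem is the lowest equation $\partial_{T_1}\partial_{\bar T_1}\log\mathcal T_0=\mathcal T_1\mathcal T_{-1}/\mathcal T_0^2$ of the hierarchy.
\end{proof}

Let $\Lambda$ be the shift $\nu\mapsto\nu+1$. By a \emph{difference operator} we mean a Laurent polynomial in $\Lambda$. Define the wave functions
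$$\Psi^+_\nu=\lambda^\nu e^{\xi(\lambda)}\frac{Z(\nu;T-[\lambda^{-1}],\bar T)}{Z(\nu)},\qquad\Psi^-_\nu=\mu^{-\nu}e^{-\bar\xi(\mu)}\frac{Z(\nu+1;T,\bar T+[\mu^{-1}])}{Z(\nu)},$$
and their initial data
$$h(\nu)=\frac{Z(\nu+1;0)}{Z(\nu;0)},\qquad P_\nu(\lambda)=\Psi^+_\nu\big|_{\sigma=0},\qquad C_\nu(\lambda)=\lambda^{-\nu-1}\frac{Z(\nu+1;[\lambda^{-1}],0)}{Z(\nu+1;0)}.$$
Let $\bar C_\nu$ be $C_\nu$ with $w$ replaced by $-w$. Exchanging the two fixed points swaps $T$ with $\bar T$ and $w$ with $-w$, so $\Psi^-_\nu|_{\sigma=0}=\mu\,h(\nu)\bar C_\nu(\mu)$. We use two standard consequences of \eqref{hirota}, see \cite{UTa}.
\begin{enumerate}[(a)]
\item For each $\partial\in\{\partial_{T_k},\partial_{\bar T_k}\}$ there is a difference operator $B$, the same for both signs, with $\partial\Psi^\pm=B\Psi^\pm$. Its coefficients are polynomials in shifts of $(Z(\nu+1)/Z(\nu))^{\pm1}$ and of $T,\bar T$-derivatives of $F$. For $\partial_{T_1}-\partial_{\bar T_1}$ the operator is
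$$L=\Lambda+\partial_{T_1}\log\frac{Z(\nu+1)}{Z(\nu)}+\frac{Z(\nu+1)Z(\nu-1)}{Z(\nu)^2}\Lambda^{-1}.$$
\item $\Res P_\nu C_{\nu-k}=\delta_{k,0}$ for all $k\geq0$.
\end{enumerate}

\subsection{Quantum curve}

Combining (a) with \eqref{dilaton} gives, for all values of the couplings,
\begin{equation}\label{qc}
(L-w\partial_\nu)\Psi^+=(\lambda-w\log\lambda)\Psi^+,\qquad(L-w\partial_\nu)\Psi^-=(\mu+w\log\mu)\Psi^-.
\end{equation}
We will solve this equation at $\sigma=0$.

Let $\cb\subset\bc((\nu^{-1}))$ consist of the series $\sum b_k\nu^{-k}$ whose Borel transform $\sum_{k\geq1}b_ky^{k-1}/(k-1)!$ converges and continues analytically, with at most exponential growth, to a sector around the positive real axis. Then $\cb$ is an algebra containing $\bc(\nu)$. It is stable under $\partial_\nu$, under $\Lambda^{\pm1}$, and under exponentiation of elements that are $O(\nu^{-1})$. Borel summation is an injective homomorphism from $\cb$ to germs of functions at $+\infty$, compatible with these operations \cite{MSa}. We identify elements of $\cb$ with their sums.

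Compare \eqref{zeropoint} with the expansion of the Barnes function
$$\log\mathsf G(\nu+1)\sim\frac{\nu^2}2\log\nu-\frac{3\nu^2}4+\frac\nu2\log2\pi-\frac{\log\nu}{12}+\zeta'(-1)+\sum_{g\geq2}\frac{B_{2g}}{2g(2g-2)}\nu^{2-2g}.$$
This shows that $Z(\nu;0)$ is the asymptotic expansion of
\begin{equation}\label{barnes}
\gamma_0\,4^{\nu^2}(2\pi)^{-\nu}\,\mathsf G(\nu+1)^4/\mathsf G(2\nu+1).
\end{equation}
Stirling's series is Borel summable by Binet's formula. Hence $h^{\pm1}$ and $\log h$ lie in $\cb$, and
$$h(\nu)=\frac{\Gamma(\nu+1)^2}{\Gamma(\nu+\frac12)\Gamma(\nu+\frac32)},\qquad a(\nu):=\frac{h(\nu)}{h(\nu-1)}=\frac{4\nu^2}{4\nu^2-1}.$$
The invariant $\langle\Theta\cdot\tau_0(\omega)\rangle^g$ is odd in $w$ by homogeneity and even in $w$ by exchanging the fixed points, so it vanishes. Thus $\partial_{T_1}F=\frac w2\partial_\nu F$ at $\sigma=0$, and
\begin{equation}\label{L0}
L|_{\sigma=0}=\Lambda+\frac w2\frac{h'(\nu)}{h(\nu)}+a(\nu)\Lambda^{-1}.
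\end{equation}

\begin{proposition}\label{pr:wave}
The series $\lambda^{\nu+1}C_\nu(\lambda)$ in $\lambda^{-1}$ has coefficients in $\cb[w]$, and
\begin{equation}\label{wave}
C_\nu(\lambda)=\frac{\Gamma(\nu+\frac32)}{\sqrt\pi\,\Gamma(\nu+1)}\sqrt{1-\frac w\lambda}\;Q_\nu(\lambda;w).
\end{equation}
\end{proposition}

\begin{proof}
Call the right hand side $C^\circ_\nu$ and write $z=z(\lambda)$. The substitution $\zeta=ze^y$ in \eqref{Qdef} gives
\begin{equation}\label{laplace}
C^\circ_\nu=z^{-\nu-1}\sqrt{1-\frac w\lambda}\int_0^\infty\Big(1-\frac wz\frac y{e^y-1}-\frac{e^{-y}}{z^2}\Big)^{-1/2}dm_\nu,\qquad dm_\nu=\frac{\Gamma(\nu+\frac32)}{\sqrt\pi\,\Gamma(\nu+1)}\frac{e^{-(\nu+1/2)y}dy}{\sqrt{e^y-1}}.
\end{equation}
Here $m_\nu$ is a probability measure. In particular, the series defining $G$ converges for large $|\lambda|$ and $|\mu|$.

By the beta integral, continued analytically in its second argument,
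$$\int_0^\infty\Big(\frac y{e^y-1}\Big)^ke^{-ly}\,\frac{e^{-(\nu+1/2)y}dy}{\sqrt{e^y-1}}=(-\partial_\nu)^k\frac{\Gamma(\frac12-k)\Gamma(\nu+1+k+l)}{\Gamma(\nu+l+\frac32)}.$$
So the coefficients of $\lambda^{\nu+1}C^\circ_\nu=1+O(\lambda^{-1})$ are polynomials over $\bc(\nu)[w]$ in derivatives of $\log h$, and they lie in $\cb[w]$. As $\nu\to\infty$ the measure $m_\nu$ concentrates at $y=0$. Since $X_w'(z)\,dz=(1-w/\lambda)\,d\lambda$, we get, coefficientwise,
\begin{equation}\label{largenu}
z^{\nu+1}C^\circ_\nu=\sqrt{dz/d\lambda}+O(\nu^{-1}).
\end{equation}

Next let $Q=Q_\nu(\mu;-w)$ and $x=\mu+w\log\mu$. The operators $\Lambda$, $\Lambda^{-1}$ and $-\partial_\nu$ multiply the integrand of \eqref{Qdef} by $\zeta^{-1}$, $\zeta$ and $\log\zeta$. For $\nu>0$, integration by parts gives
$$(\Lambda+\Lambda^{-1}-w\partial_\nu-x)Q=\int\zeta^{-\nu-3/2}\sqrt{X_{-w}(\zeta)-x}\;d\zeta=\frac1{2\nu+1}(\Lambda^{-1}-\Lambda+w)Q .$$
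By \eqref{L0}, this says exactly that $\frac{\Gamma(\nu+1)}{\Gamma(\nu+1/2)}Q$ solves the second equation in \eqref{qc} at $\sigma=0$. Hence so does $\mu\,h(\nu)\bar C^\circ_\nu$.

For any solution of the form $\mu^{-\nu}h(\nu)\sum_{k\ge0}r_k(\nu)\mu^{-k}$, the equation determines $r_k(\nu-1)-r_k(\nu)$ from $r_0,\dots,r_{k-1}$. A periodic Laurent series in $\nu^{-1}$ is constant. Replacing $w$ by $-w$, we conclude that $C_\nu=r(\lambda)C^\circ_\nu$ for a series $r=1+O(\lambda^{-1})$ independent of $\nu$.

It remains to show that $r=1$. By the form of \eqref{free}, there are series $\ell(\lambda)$ and $b(\lambda)$ with
$$F(\nu;\pm[\lambda^{-1}],0)-F(\nu;0)=\pm\nu\ell(\lambda)+b(\lambda)+O(\nu^{-1}).$$
Comparison with \eqref{largenu} gives $\lambda e^{-\ell}=z$ and $e^{b}=r\sqrt{dz/d\lambda}$. Therefore $P_\nu C_{\nu-k}=z^{k-1}r^2\,dz/d\lambda+O(\nu^{-1})$. In the coordinate $z$, the $\nu^0$ term of (b) reads $\Res z^{k-1}r^2=\delta_{k,0}$ for all $k\geq0$. So $r=1$.
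\end{proof}

At $w=0$, \eqref{Qdef} is the classical integral for the Legendre function $Q_\nu(\lambda/2)$, and its hypergeometric form \cite[14.3.7]{DLMF} gives $C_\nu=D_{\nu+1}$. The sum in \eqref{free} is invariant under $(\nu,\sigma)\mapsto(-\nu,-\sigma)$, so $P_\nu=C_{-\nu-1}$ as formal series. Thus, at $w=0$,
\begin{equation}\label{init}
P_\nu=D_{-\nu},\qquad C_\nu=\bar C_\nu=D_{\nu+1},\qquad xD_c=D_{c-1}+a(c)D_{c+1},
\end{equation}
where the last identity is \eqref{qc}.

\subsection{The non-equivariant limit}

The next proposition says that, up to a difference operator and an exponential factor, the $t_k$ act on wave functions by $\nu\mapsto\nu+t(x)$. Shifts of this kind are familiar from the extended Toda hierarchy \cite{CDZ,MilExt}. We derive what we need directly from \eqref{qc}. Call a family $(A_j)_{j\in\bz}$ of power series in the couplings \emph{locally finite} if each monomial occurs in only finitely many $A_j$. Let $s\pm[x^{-1}]$ denote the shift $s_k\mapsto s_k\pm k!\,x^{-k-1}$.

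\begin{proposition}\label{pr:limit}
Let $w=0$ and put
\begin{equation}\label{phi}
\phi^+_j=e^{-U/2}x^jR_{-\nu-j-t(x)}(x),\qquad\phi^-_j=e^{U/2}x^{-j}\,h(\nu+j+t(x))\,R_{\nu+j+1+t(x)}(x).
\end{equation}
There is a locally finite family $A_j\in\bc((\nu^{-1}))[[s,t]]$ such that
$$\frac{Z(\nu;s-[x^{-1}],t)}{Z(\nu)}=\sum_jA_j\phi_j^+,\qquad\frac{Z(\nu+1;s+[x^{-1}],t)}{Z(\nu)}=\sum_jA_j\phi^-_j .$$
\end{proposition}

\begin{proof}
Work with power series in $w$, $s$ and $t$. Define $\lambda$ and $\mu$ by $\lambda-w\log\lambda=x=\mu+w\log\mu$, so that $\lambda=x+w\log x+O(w^2)$ and $\mu=x-w\log x+O(w^2)$. By \eqref{fk},
$$f_k(\lambda;w)=\frac{\lambda^{k+1}}{(k+1)!}-wH_k\frac{\lambda^k}{k!}+O(w^2)=\frac{x^{k+1}}{(k+1)!}+w\frac{x^k}{k!}(\log x-H_k)+O(w^2),$$
and $f_k(\mu;-w)$ is obtained by changing the sign of $w$. Hence $\hat\Psi^\pm=\exp\big(-\frac1w\sum t_k\frac{x^{k+1}}{(k+1)!}\big)\Psi^\pm$ contains no negative powers of $w$. Its values at $w=0$ are
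$$\Phi^+=x^{\nu+t(x)}e^{U/2}\frac{Z(\nu;s-[x^{-1}],t)}{Z(\nu)},\qquad\Phi^-=x^{-\nu-t(x)}e^{-U/2}\frac{Z(\nu+1;s+[x^{-1}],t)}{Z(\nu)}.$$

Below, $B_1,\dots,B_4$ denote difference operators that are regular in $w$, independent of $x$, and the same for both signs. Since $\partial_{s_k}=\frac12(\partial_{u_k}+\partial_{\bar u_k})$, property (a) gives $\partial_{s_k}\Phi^\pm=B_1\Phi^\pm$. Since $w\partial_{t_k}=\partial_{u_k}-\partial_{\bar u_k}$, property (a) and \eqref{qc} give
$$w\,\partial_{t_k}\hat\Psi^\pm=\Big(B_2-\frac{(L-w\partial_\nu)^{k+1}}{(k+1)!}\Big)\hat\Psi^\pm=\Big(B_3+\frac w{k!}\,\partial_\nu\circ L^k\Big)\hat\Psi^\pm+O(w^2).$$
Here we used that $[\partial_\nu,L]$ is a difference operator. At $w=0$ we get $B_3\Phi^+=0$. After division by $x^{\nu+t(x)}e^{U/2}$ the shifts of $\Phi^+$ have distinct leading powers of $x$, so $B_3$ vanishes at $w=0$. Divide by $w$, set $w=0$ and use $L\Phi^\pm=x\Phi^\pm$ to obtain
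$$\Big(\partial_{t_k}-\frac{x^k}{k!}\partial_\nu\Big)\Phi^\pm=B_4\Phi^\pm .$$

Consequently $\partial_{s_k}$ and $\partial_{t_k}$ act on the pair $\Phi^\pm(\nu-t(x);s,t)$ by difference operators with coefficients in $\bc((\nu^{-1}))[x][[s,t]]$. By induction the same holds for higher derivatives. Apply Taylor's formula at $s=t=0$ and then replace $\nu$ by $\nu+t(x)$. This gives
$$\Phi^\pm=\sum_jA_j\chi_j^\pm,\qquad\chi^\pm_j=\Phi^\pm(\nu+j+t(x);0,0),$$
with a locally finite family $A_j\in\bc((\nu^{-1}))[x][[s,t]]$. Now $x\chi_j^\pm=\chi^\pm_{j+1}+a(\nu+j+t(x))\chi^\pm_{j-1}$, and the coefficient on the right is independent of $x$ modulo the $t_k$. So $x$ can be eliminated from the $A_j$, order by order in the couplings. The proposition follows from \eqref{init}.
\end{proof}

\section{Matrix integrals}\label{sec:matrix}

\subsection{Factorisation and summation}

The first lemma is a form of the factorisation that solves the initial value problem for the Toda hierarchy \cite{Tak}. The link between such factorisations and biorthogonal polynomials is classical; see for example \cite{AvM}.

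\begin{lemma}\label{lem:fact}
Let $\mathcal R$ be a commutative ring. For $j\in\bz$, let $\phi_j^\pm$ be power series in the couplings with coefficients in $\mathcal R((x^{-1}))$. Suppose that $\phi^\pm_j|_{\sigma=0}$ has leading term a unit times $x^{\pm j}$. Then there is a unique locally finite family $(A_j)$ of power series over $\mathcal R$ with
$$\sum_jA_j\phi_j^+=1+O(x^{-1}),\qquad\sum_jA_j\phi^-_j=O(1).$$
\end{lemma}

\begin{proof}
Consider the map $\bigoplus_{j\in\bz}\mathcal R\to\mathcal R[x]\oplus x\mathcal R[x]$ that takes, at $\sigma=0$, the non-negative powers in the first sum and the positive powers in the second. Its first component involves only $j\geq0$, and its second only $j<0$. Both are triangular with units on the diagonal, so the map is bijective. The equations can therefore be solved uniquely, one monomial at a time.
\end{proof}

In particular, if the $\phi_j^\pm$ have coefficients in $\cb[w]$, then the solution over $\bc[w]((\nu^{-1}))$ has coefficients in $\cb[w]$.

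\begin{lemma}\label{lem:sum}
Suppose that $Z(\nu+1)/Z(\nu)$ has Taylor coefficients in $\cb[w]$. Then so does $F+\frac14\log\nu$. If moreover $I_N$ are invertible power series with $I_{N+1}/I_N\doteq Z(N+1)/Z(N)$, then $Z(N)\doteq\gamma I_N$ for a power series $\gamma$ independent of $N$.
\end{lemma}

\begin{proof}
A coefficient $f$ of $F+\frac14\log\nu$ satisfies $f(\nu+1)-f(\nu)=g\in\cb[w]$. The Borel transforms are related by $(e^{-y}-1)\hat f=\hat g$. In a narrow sector around the positive axis, $e^{-y}-1$ is bounded away from zero outside a neighbourhood of the origin. Hence $f\in\cb[w]$. For the second statement, each coefficient of $\log Z(N)-\log I_N$ is eventually constant in $N$.
\end{proof}

We also note that a power series invariant under $T\mapsto T-[x^{-1}]$ is independent of $T$. Indeed, the coefficient of $x^{-k}$ in this shift is $-\frac1k\partial_{T_k}$ plus a polynomial without constant term in $\partial_{T_1},\dots,\partial_{T_{k-1}}$.

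\subsection{The equivariant integral}

\begin{proof}[Proof of Theorem~\ref{th:two}]
For integers $n\geq0$ let $C_n$ be the function \eqref{wave} at $\nu=n$. Then $G(\lambda,\mu)=\sum_{n\geq0}h(n)C_n(\lambda)\bar C_n(\mu)$. For polynomials $f,g$ put $(f,g)=\Res_\lambda\Res_\mu f(\lambda)g(\mu)G(\lambda,\mu)$. By Andr\'eief's identity, the right hand side of \eqref{twomatrix} is $\gamma_0I_N$, where
$$I_N=\det\big((\lambda^ie^{\xi},\mu^je^{\bar\xi})\big)_{0\leq i,j<N}.$$
Let $\mathsf P_n$ be the monic polynomial of degree $n$ with $\Res\mathsf P_nC_m=\delta_{nm}$ for all $m\geq0$. Then
\begin{equation}\label{pair}
(\mathsf P_n,g)=h(n)\Res g\,\bar C_n,
\end{equation}
and in particular $I_N|_{\sigma=0}=\prod_{n<N}h(n)$.

By (b), the coefficient of $\lambda^{\nu-k}$ in $P_\nu$ is a polynomial in the coefficients of $C_{\nu-1},\dots,C_{\nu-k}$. For $n\geq k$ the same polynomial gives the coefficient of $\lambda^{n-k}$ in $\mathsf P_n$. So the former lies in $\cb[w]$, and its value at a large integer $\nu=n$ is the latter.

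By (a) and Taylor's formula, $\Psi^\pm_\nu=\sum_jA_j\cdot(\Psi^\pm_{\nu+j}|_{\sigma=0})$ for a locally finite family $(A_j)$. That is,
\begin{align}
\sum_jA_j\,e^{-\xi(\lambda)}\lambda^{-\nu}P_{\nu+j}(\lambda)&=\frac{Z(\nu;T-[\lambda^{-1}],\bar T)}{Z(\nu)}=1+O(\lambda^{-1}),\label{plus}\\
\sum_jA_j\,e^{\bar\xi(\mu)}\mu^{\nu+1}h(\nu+j)\bar C_{\nu+j}(\mu)&=\frac{Z(\nu+1)}{Z(\nu)}+O(\mu^{-1}).\label{minus}
\end{align}
By Lemma~\ref{lem:fact} the $A_j$ have coefficients in $\cb[w]$, and hence so does $Z(\nu+1)/Z(\nu)$.

Fix a monomial in the couplings and work modulo all monomials not dividing it. Only finitely many $A_j$ survive, and the degrees in $\lambda$ and $\mu$ of the summands above are bounded independently of $\nu$. For large $N$ define the polynomial
$$\Pi_N(\lambda)=e^{-\xi(\lambda)}\sum_jA_j(N)\,\mathsf P_{N+j}(\lambda).$$
By \eqref{plus} it is monic of degree $N$. By \eqref{pair} and \eqref{minus}, the pairing $(\Pi_Ne^\xi,\mu^ie^{\bar\xi})$ vanishes for $i<N$ and equals $Z(N+1)/Z(N)$ for $i=N$. Each of these statements involves finitely many elements of $\cb[w]$, so it holds for all large $N$.

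Thus $\Pi_N$ is the monic biorthogonal polynomial of the deformed pairing. Its norm is $I_{N+1}/I_N$, and Heine's formula says that $\Pi_N=\lambda^NI_N(T-[\lambda^{-1}],\bar T)/I_N$. The first fact and Lemma~\ref{lem:sum} give $Z(N)\doteq\gamma I_N$. The second fact and \eqref{plus} give $\gamma(T-[\lambda^{-1}],\bar T)=\gamma(T,\bar T)$, so $\gamma$ is independent of $T$. Both $Z$ and $I_N$ are symmetric under $T\leftrightarrow\bar T$, $w\mapsto-w$, so $\gamma$ is also independent of $\bar T$. Finally, \eqref{barnes} at $\nu=N$ equals $\gamma_0\prod_{n<N}h(n)$, so $\gamma=\gamma_0$.
\end{proof}

\subsection{The Hermitian integral}

The monic associated Legendre polynomials $p_n(x;c)$ and their weight are defined by
\begin{equation}\label{assoc}
xp_n=p_{n+1}+a(n+c)p_{n-1},\quad p_0=1,\quad p_{-1}=0,\qquad\rho_c(x)=\frac1{2\pi|D_c(x)|^2}.
\end{equation}
The following lemma is a version of the result of \cite{BDi} for power series in $c$.

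\begin{lemma}\label{lem:assoc}
Expand all quantities in powers of $c$.
\begin{enumerate}[\rm(i)]
\item The coefficients of $\rho_c$ are continuous on $(-2,2)$ and grow at most like powers of a logarithm at $\pm2$.
\item $p_n(x;c)=x^nR_{-n-c}(x)R_c(x)+O(x^{-n-2})$.
\item For every polynomial $f$,
$$\int_{-2}^2f(x)p_n(x;c)\rho_c(x)\,dx=\Res f(x)\,h(n+c)\,x^{-n-1}\frac{R_{n+1+c}(x)}{R_c(x)}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $x=z+1/z$ with $|z|\geq1$. Putting $w=0$ and $\beta=e^{-y}$ in \eqref{laplace} gives
\begin{equation}\label{euler}
z^cD_c(x)=1+\frac{\Gamma(c+\frac12)}{\sqrt\pi\,\Gamma(c)}\int_0^1\frac{\beta^{c-1}}{\sqrt{1-\beta}}\Big(\frac1{\sqrt{1-\beta z^{-2}}}-1\Big)d\beta,
\end{equation}
which holds for ${\rm Re}\,c>-\frac12$ by analytic continuation. We have $|1-\beta z^{-2}|\geq\max(1-\beta,\frac12|1-z^{-2}|)$. So \eqref{euler} is $O(1+|\log|1-z^{-2}||)$, locally uniformly in $c$. It equals $1$ at $c=0$. By Cauchy's estimates, the Taylor coefficients of $(z^cD_c)^{\pm1}$ are bounded by powers of this logarithm, which gives (i).

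(ii) The coefficients of $R_c$ are rational in $c$, with poles only at half-integers. By \eqref{init}, and since $a$ is even, the sequences
$$q_n^+=x^nR_{-n-c},\qquad q^-_n=a(c)a(c+1)\cdots a(c+n)\,x^{-n-1}R_{n+1+c},\qquad n\geq-1,$$
satisfy the recursion in \eqref{assoc}. Hence $q_n^+q^-_{-1}-q^+_{-1}q_n^-=W(c)p_n$, where $W(c)=R_{-c}R_c-a(c)x^{-2}R_{1-c}R_{1+c}$. The recursion \eqref{init} gives $W(c+1)=W(c)$. The coefficients of $W$ are rational in $c$, so $W(c)=W(0)=1$, and (ii) follows.

(iii) Let $M_n=h(n+c)D_{n+1+c}/D_c$. By \eqref{euler}, its coefficients are holomorphic off $[-2,2]$, vanish at infinity and grow at most like powers of a logarithm at $\pm2$. It suffices to show that $M_n^--M_n^+=2\pi i\,p_n\rho_c$, where superscripts denote boundary values at $x\pm i0$. The $M_n$ satisfy the recursion in \eqref{assoc} for $n\geq1$, and $xM_0=M_1+h(c)$. So the jump of $M_n$ is $p_n$ times the jump of $M_0$, which is
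$$\frac{h(c)\,(D^-_{c+1}D_c^+-D^+_{c+1}D^-_c)}{|D_c|^2}.$$
By \eqref{init} the numerator is invariant under $c\mapsto c+1$. As $c\to+\infty$ we have $h(c)\to1$ and, by \eqref{euler}, $z^cD_c\to(1-z^{-2})^{-1/2}$. With $z^\pm=e^{\pm i\theta}$, the numerator is therefore $(e^{i\theta}-e^{-i\theta})/(2\sin\theta)=i$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:one}]
Let $I_N$ be the integral in \eqref{onematrix}, including the factor $1/N!$. It is the Hankel determinant of the weight $\rho(x)=e^{U+2E_+}\rho_{t(x)}(x)$, and its coefficients converge by Lemma~\ref{lem:assoc}(i). Take the family $(A_j)$ of Proposition~\ref{pr:limit}. The series \eqref{phi} have coefficients in $\cb$. By Lemma~\ref{lem:fact}, so do the $A_j$ and $Z(\nu+1)/Z(\nu)$.

As before, fix a monomial in the couplings and work modulo the monomials not dividing it. For large $N$ define the polynomial
$$\Pi_N(x)=e^{-U/2-E_+}\sum_jA_j(N)\,p_{N+j}(x;t(x)).$$
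Substitute $c=t(x)$ in Lemma~\ref{lem:assoc}(ii). The error term becomes $O(x^{-N+m})$ with $m$ independent of $N$, so it does not affect any fixed number of leading coefficients once $N$ is large. Since $R_{t(x)}=e^{E_++E_-}$, we obtain, for each power of $x$,
\begin{equation}\label{heine}
x^{-N}\Pi_N(x)\doteq e^{E_-}\sum_jA_j\phi_j^+\Big|_{\nu=N}\doteq e^{E_-(x)}\frac{Z(N;s-[x^{-1}],t)}{Z(N)}.
\end{equation}
In particular $\Pi_N$ is monic of degree $N$.

Lemma~\ref{lem:assoc}(iii) holds for each power of $c$ and every polynomial $f$. Powers of $t(x)$ can be absorbed into $f$, so it remains true with $c=t(x)$. Therefore
$$\int_{-2}^2x^i\,\Pi_N\,\rho\,dx=\Res x^{i-N-1}e^{-E_-}\sum_jA_j\phi^-_j\Big|_{\nu=N}=\Res x^{i-N-1}\Big(\frac{Z(N+1)}{Z(N)}+O(x^{-1})\Big).$$
So $\Pi_N$ is the monic orthogonal polynomial of $\rho$, with squared norm $I_{N+1}/I_N=Z(N+1)/Z(N)$. Lemma~\ref{lem:sum} gives $Z(N)\doteq\gamma(s,t)I_N$.

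Heine's formula $\Pi_N=x^NI_N(s-[x^{-1}],t)/I_N$ and \eqref{heine} show that the shift $s\mapsto s-[y^{-1}]$ multiplies $\gamma$ by $e^{-E_-(y)}$. This shift subtracts $\sum_kx^ky^{-k-1}$ from $s'(x)$, so it multiplies $e^{\Res s'E_-}$ by the same factor. The quotient of the two is thus independent of $s$, which proves \eqref{onematrix}.
\end{proof}

\section{Explicit calculations}\label{sec:calc}

\subsection{A non-stationary series}

We have $\log D_c=-\frac c2\log(x^2-4)+O(c^2)$. So, to first order, $t_1$ adds $x(\log(4-x^2)-2)$ to the potential in \eqref{onematrix} and $2/x$ to $E_-$. Let $p_n=p_n(x;0)$. In the Legendre ensemble the covariance of $\sum f(x_i)$ and $\sum x_i$ is $h(N-1)^{-1}\int fp_Np_{N-1}\frac{dx}{2\pi}$. We use the classical integrals
$$\int_{-2}^2p_n^2\log(4-x^2)\frac{dx}{2\pi}=h'(n),\qquad\int_{-2}^2p_np_{n-2}\log(4-x^2)\frac{dx}{2\pi}=-\frac{4n(n-1)}{(2n-1)^2}h(n-2).$$
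Theorem~\ref{th:one} then gives, at $w=0$,
$$\sum_g\nu^{-2g}\langle\Theta\cdot\tau_1(1)\tau_0(\omega)\rangle^g=2+a(\nu)\Big(\frac{h'(\nu)}{h(\nu)}-2\Big)-\frac{4\nu(\nu-1)}{(2\nu-1)^2}=-1+\frac9{32}\nu^{-4}+\dots$$
The genus two term can be checked with ancestors. It is $\int_{\Mbar_{2,2}}\Theta_{2,2}\psi_1=\frac9{128}$ times the degree zero part of $\Omega_{2,2}(1,\omega)$, which is $4$.

\subsection{Hodge classes}

By localisation, the degree zero part of $\langle\Theta\cdot\tau_1(\zero)\rangle^g$ is $(-1)^gw^2\int_{\Mbar_{g,1}}\Theta_{g,1}\psi_1\lambda_{g-2}$. This insertion is created by $\frac12\partial_{T_2}-w\partial_{T_1}$. Put $f=\partial_\nu F(\nu;0)=-\frac1{4\nu}+\frac1{32\nu^3}-\frac1{64\nu^5}+\dots$. At $\sigma=0$ we have $\partial_{T_1}F=\frac w2f$ and, by Theorem~\ref{th:toda} and \eqref{dilaton}, $\partial_{T_1}^2F=\frac{w^2}2f'+a$. The coefficient of $w^2\lambda^{-2}$ in the logarithm of \eqref{laplace} now yields
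$$\sum_{g\geq2}(-1)^g\nu^{1-2g}\int_{\Mbar_{g,1}}\Theta_{g,1}\psi_1\lambda_{g-2}=\frac{1-f^2}{8\nu}+\frac{f-\nu f'}4=\frac3{128}\nu^{-3}-\frac{11}{512}\nu^{-5}+\dots$$
In genus three, Mumford's formula for $\lambda_1$ and the Br\'ezin-Gross-Witten numbers give $\frac1{12}\big(\frac{63}{512}-\frac{15}{1024}+\frac{153}{1024}\big)=\frac{11}{512}$, in agreement.

\end{document}
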